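\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}^+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp nonlocal Liouville theorems]{Sharp growth thresholds in nonlocal Liouville theorems with gradient nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth rate at which the Liouville property is lost for $-\cI u+H(\nabla u)=0$, where $\cI$ is a nonlinear elliptic operator of order $2s$ and $H$ has no sign or convexity. For $s>\frac12$ and locally Lipschitz $H$, solutions that are $o(|x|^{1/(2s)})$ are constant, while solutions that are $O(|x|^{1/(2s)})$ need not be. For globally Lipschitz $H$ we find a necessary and sufficient integral test. For $s<\frac12$ the Liouville property holds for every continuous $H$ under linear growth, and linear growth is optimal. These results strengthen a theorem of Biswas, Quaas and Topp.
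\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with entire viscosity solutions of
\begin{equation}\label{main}
-\cI u+H(\nabla u)=0\quad\text{in }\Rn,
\end{equation}
where $\cI$ is a translation invariant nonlocal operator of Pucci type, of order $2s\in(0,2)$, and $H$ is continuous. We ask which growth conditions force $u$ to be constant.

For second order equations such questions are classically treated through gradient bounds, see Peletier and Serrin \cite{PS78} and Lions \cite{Lions}. The survey of Cirant and Goffi \cite{CG} drew attention to their nonlocal versions. The work closest to ours is that of Biswas, Quaas and Topp. In \cite[Theorem~1.1]{BQT} they show that a solution of \eqref{main} with $u=O(|x|^\gamma)$ is constant in two situations:
\begin{itemize}
\item $s>\frac12$, $\gamma<\frac1{2s}$, and $H$ is locally Lipschitz away from the origin;
\item $s\le\frac12$, $\gamma<2s$, and either $H$ is globally Lipschitz, or $H$ is locally Lipschitz and $u$ is uniformly continuous.
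\end{itemize}
Later work has moved to the fractional $p$-Laplacian with structured Hamiltonians. Biswas, Sen and Topp \cite{BST} treat bounded solutions when $H$ is coercive and locally Lipschitz. Liu and Shi \cite{LS} treat positive solutions, with no pointwise growth condition, when the nonlinearity is a product of powers of $u$ and $|\nabla u|$. For a general $H$ we know of no improvement of \cite[Theorem~1.1]{BQT}.

When $s>\frac12$, the only obstruction noted in \cite{BQT} comes from affine functions, which leaves open the range $\frac1{2s}\le\gamma<1$. The natural guess is that every solution with sublinear growth is constant. We show that this guess is false, already for the fractional Laplacian in the plane and a Lipschitz Hamiltonian of class $C^2$, and we locate the exact threshold. When $s\le\frac12$ we remove the uniform continuity and Lipschitz hypotheses.

Our Liouville theorems use the doubling of variables of Ishii and Lions \cite{IL}, in the nonlocal form of \cite{BCCI} and with the small slopes and localization of \cite{BQT}. Instead of integrating over a cone, we extract the ellipticity from simultaneous translations of the two variables. This is in the spirit of the nonlinear maximum principle of Constantin and Vicol \cite{CV} and of the moduli of continuity of Kiselev, Nazarov and Volberg \cite{KNV}. The sublinear counterexamples come from a fixed point argument which selects the Hamiltonian together with the solution.

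Section~\ref{S2} contains the two-point estimates, and Section~\ref{S3} the proofs of the Liouville theorems. The counterexamples are built in Section~\ref{S4}.

\subsection{Setting and main results}
Fix $0<\lambda\le\Lambda$. Let $\mathcal K_s$ consist of all measurable kernels, symmetric or not, with $\lambda\le |z|^{n+2s}K(z)\le\Lambda$. Put
\[
L_Kv(x)=\int_{\Rn}\big[v(x+z)-v(x)-1_{\{2s\ge1\}}1_{B_1}(z)\nabla v(x)\cdot z\big]K(z)\,dz,
\qquad \cM v=\sup_{K\in\mathcal K_s}L_Kv .
\]
Write $L^1_s=L^1(\Rn;(1+|x|)^{-n-2s}dx)$. We assume that $\cI$ commutes with translations and that
\begin{equation}\label{ell}
\cI v(x)-\cI w(x)\le\cM(v-w)(x)\quad\text{whenever $v,w\in L^1_s$ are $C^2$ near $x$.}
\end{equation}
This is the class of \cite{BQT}, except that we do not require homogeneity. Adding a constant to $H$, we normalize $\cI 0=0$. Solutions always belong to $C(\Rn)\cap L^1_s$. By a \emph{growth function} we mean a concave nondecreasing $\omega:[0,\infty)\to[1,\infty)$.

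\begin{thm}\label{T1}
Let $H\in C(\Rn)$ and let $u$ be a viscosity solution of \eqref{main}. Then $u$ is constant in each of the following cases.
\begin{itemize}
\item[(i)] $s<\frac12$, and either $|u(x)|\le C(1+|x|)$ or $|H(p)|\le C(1+|p|)$.
\item[(ii)] $s=\frac12$, $H$ is Dini continuous on compact subsets of $\Rn\setminus\{0\}$, and $|u(x)|\le\omega(|x|)$ for a growth function with $\int_1^\infty\omega(r)r^{-2}dr<\infty$.
\item[(iii)] $s>\frac12$, $H\in C^{0,\alpha}_{\rm loc}(\Rn\setminus\{0\})$ for some $\alpha\in(0,1]$, and
\[
u(x)=o(|x|^{\gamma(\alpha)})\quad\text{as }|x|\to\infty,\qquad \gamma(\alpha):=\frac{\alpha}{2s-1+\alpha}.
\]
\item[(iv)] $s\in(0,1)$ and $u$ is bounded.
\end{itemize}
\end{thm}

Since $\gamma(1)=\frac1{2s}$, this contains \cite[Theorem~1.1]{BQT}. If $H$ is also Lipschitz at infinity, one can go beyond the power $\frac1{2s}$.

\begin{thm}\label{T2}
Let $s>\frac12$ and let $H\in C(\Rn)$ be Lipschitz on $\{|p|\ge\varepsilon\}$ for every $\varepsilon>0$. Let $u$ be a viscosity solution of \eqref{main} with $|u(x)|\le\omega(|x|)$, where $\omega$ is a growth function such that
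\begin{equation}\label{test}
\int_1^\infty\frac{dr}{\omega(r)^{2s}}=\infty .
\end{equation}
Then $u$ is constant. If $u$ is uniformly continuous, it suffices that $H$ be locally Lipschitz in $\Rn\setminus\{0\}$.
\end{thm}

For instance, the growth $(|x|\log|x|)^{1/(2s)}$ is allowed. The next result shows that the thresholds are attained by the model equation
\begin{equation}\label{model}
(-\Delta)^su+H(\nabla u)=0\quad\text{in }\Rn.
\end{equation}

\begin{thm}\label{T3}
Let $n\ge2$ and $s>\frac12$. In each of the following cases there are a Hamiltonian $H$ and a nonconstant viscosity solution $u$ of \eqref{model} with the stated properties.
\begin{itemize}
\item[(a)] $H\in C^1(\Rn)$ and $|u(x)|\le C(1+|x|)^{1/(2s)}$.
\item[(b)] Given a growth function $\omega$ for which \eqref{test} fails: $H$ is $C^1$ and globally Lipschitz, and $|u(x)|\le C\omega(|x|)$.
\item[(c)] Given $\alpha\in(0,1)$ and $\gamma>\gamma(\alpha)$: $H\in C^{0,\alpha}(\Rn)$ and $|u(x)|\le C(1+|x|)^\gamma$.
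\item[(d)] Given $m>2s+1$: $H$ is $C^2$ and globally Lipschitz, $|\nabla H(p)|\le C|p|^{m-1}$, and $|u(x)|\le C(1+|x|)^{\frac{m-2s}{m-1}}$.
\end{itemize}
In {\rm(b)--(d)} the solution is globally Lipschitz.
\end{thm}

Thus, for $\alpha=1$, the symbol $o$ in Theorem~\ref{T1}(iii) cannot be replaced by $O$. Moreover, \eqref{test} is necessary and sufficient for the Liouville property to hold for all Lipschitz Hamiltonians.

\begin{rem}
For symmetric kernels and $|\nabla H(p)|\le C|p|^{m-1}$, \cite[Theorem~1.2]{BQT} gives the Liouville property for $\gamma<\max\{\frac{m-2s}{m-1},\frac1{2s}\}$. By Theorem~\ref{T3}(d), this exponent is optimal for every $m>1$. If $m\le2s+1$, one applies (d) with an exponent slightly larger than $2s+1$.
\end{rem}

For Hamiltonians that are only continuous, parts (iv) and (i) of Theorem~\ref{T1} are optimal as well.

\begin{thm}\label{T4}
Let $n\ge2$ and let $\omega$ be any unbounded growth function. There are $H\in C(\Rn)$ and a nonconstant viscosity solution of \eqref{model} such that
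\begin{itemize}
\item[(a)] $|u(x)|\le C\omega(|x|)$, if $s\ge\frac12$;
\item[(b)] $|u(x)|\le C(1+|x|)\,\omega(|x|)$, if $s<\frac12$.
\end{itemize}
\end{thm}

\begin{rem}
We make no optimality claim for $n=1$. We do not decide the borderline case $u=O(|x|^{\gamma(\alpha)})$ for $\alpha<1$. For $s=\frac12$, Theorem~\ref{T4}(a) shows that the Dini condition cannot simply be dropped, but we do not claim that it is the weakest possible.
\end{rem}

\subsection*{Notations}
The letters $c,C$ stand for positive constants, not always the same. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Also $B_r=B_r(0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{General strategy and technical lemmas}\label{S2}

We use the usual notion of solution, see \cite{BQT,CS}.

\begin{defi}
A function $u\in C(\Rn)\cap L^1_s$ is a viscosity subsolution of \eqref{main} if the following holds. Whenever $\phi\in C^2(B_r(x_0))$ touches $u$ from above at $x_0$, the function $v$ equal to $\phi$ in $B_r(x_0)$ and to $u$ elsewhere satisfies $-\cI v(x_0)+H(\nabla\phi(x_0))\le0$. Supersolutions are defined symmetrically, and a solution is both.
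\end{defi}

\subsection{General strategy}
Ignore localization for a moment. Suppose that $u(x)-u(y)-\varphi(|x-y|)$ has a positive maximum $M$ at $(\xb,\yb)$, and put $a=\xb-\yb$, $d=|a|$. The increment $u(\cdot+a)-u$ then has maximum $M+\varphi(d)$. Two consecutive increments add up to an increment of step $2a$, which is at most $M+\varphi(2d)$. Hence together they fall short of twice the maximum by at least $M+2\varphi(d)-\varphi(2d)$. A nonlocal operator sees this deficit, whereas the two gradient terms cancel. The lemmas below compare the deficit with the errors caused by localization. Throughout this section, $u$ is a viscosity solution of \eqref{main} and $H$ is continuous.

\subsection{Technical lemmas}

\begin{lem}\label{L1}
Suppose that $u(x)-u(y)\le\Psi(x,y)$ for all $x,y$, with equality at a point $(\xb,\yb)$ near which $\Psi$ is $C^2$. Assume that $g(z):=\Psi(\xb+z,\yb+z)$ belongs to $L^1_s$, and set
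\[
p=\nabla_x\Psi(\xb,\yb),\qquad q=-\nabla_y\Psi(\xb,\yb),\qquad D(z)=g(z)-u(\xb+z)+u(\yb+z)\ge0 .
\]
Then
\[
\lambda\int_{\Rn}\frac{D(z)}{|z|^{n+2s}}\,dz\le\cM g(0)+|H(p)-H(q)|.
\]
\end{lem}

\begin{proof}
For small $r$, let $v_1=u(\yb)+\Psi(\cdot,\yb)$ in $B_r(\xb)$ and $v_2=u(\xb)-\Psi(\xb,\cdot)$ in $B_r(\yb)$, both extended by $u$. Put $w(z)=v_1(\xb+z)-v_2(\yb+z)$. The two viscosity inequalities and \eqref{ell} give $H(p)-H(q)\le\cM w(0)$. We have $w=g-D$ outside $B_r$ and $w=g+O(|z|^2)$ in $B_r$. Therefore
\[
\cM w(0)\le\cM g(0)+O(r^{2-2s})-\lambda\int_{B_r^c}\frac{D(z)}{|z|^{n+2s}}\,dz .
\]
Let $r\to0$.
\end{proof}

\begin{lem}\label{L2}
In Lemma~\ref{L1}, let $\Psi(x,y)=\varphi(|x-y|)+\psi(x)+\psi(y)$, where $\psi\in L^1_s$ is $C^2$ near $\xb$ and $\yb$, and let $d=|\xb-\yb|>0$. Then, with $C=C(n,s,\lambda)$,
\[
d^{-2s}\Big(2\varphi(d)-\varphi(2d)+2\inf_{B_d(\xb)}\psi\Big)\le C\big(\cM\psi(\xb)+\cM\psi(\yb)+|H(p)-H(q)|\big).
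\]
\end{lem}

\begin{proof}
Let $a=\xb-\yb$. Since $\yb+z+a=\xb+z$,
\begin{align*}
D(z)+D(z+a)&=2\varphi(d)+2\psi(\xb+z)+\big[\psi(\xb+a+z)+\psi(\yb+z)-u(\xb+a+z)+u(\yb+z)\big]\\
&\ge2\varphi(d)+2\psi(\xb+z)-\varphi(2d).
\end{align*}
Integrate over $B_d$. The integral of the left side is at most $2\int_{B_{2d}}D\le 2(2d)^{n+2s}\int D|z|^{-n-2s}dz$. Lemma~\ref{L1} and the subadditivity of $\cM$ finish the proof.
\end{proof}

We next derive a Lipschitz estimate at large scales. Set
\begin{gather*}
\Gamma(t)=\int_0^t(1+r)^{2s-2}dr,\qquad b(R)=\frac1R\int_1^Rr^{-2s}dr,\qquad T(R)=\int_{|y|>4R}\frac{|u(y)|}{|y|^{n+2s}}\,dy,\\
\mu_\delta(t)=\sup\big\{|H(p)-H(q)|:\ \delta/2\le|p|,|q|\le3\delta,\ |p-q|\le t\big\}.
\end{gather*}

\begin{lem}\label{L3}
There is $c_0=c_0(n,s,\lambda,\Lambda)>0$ with the following property. Let $R\ge2$, $S>\sup_{B_{4R}}|u|$ and $\delta\ge8S/R$. If
\begin{equation}\label{small}
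\Gamma(1+4S/\delta)\,\big[\mu_\delta(8S/R)+S\,b(R)+T(R)\big]\le c_0\delta,
\end{equation}
then $|u(x)-u(y)|\le2\delta(1+|x-y|)$ for all $x,y\in B_R$.
\end{lem}

\begin{proof}
Let $\ell=1+4S/\delta$ and define $\varphi$ by
\[
\varphi(0)=\delta,\qquad\varphi'(t)=\delta\big(2-\min\{1,\Gamma(t)/\Gamma(\ell)\}\big)\in[\delta,2\delta].
\]
Fix a smooth $\chi:\Rn\to[0,1]$ with $\chi=0$ in $B_1$, $\chi=1$ outside $B_2$ and $|\nabla\chi|\le2$. Put
\[
\psi=2S\chi(\cdot/R)+|u|1_{\{|x|>4R\}}.
\]
Splitting the integral at $|z|=1$ and $|z|=R$ shows that $\cM\psi\le C(Sb(R)+T(R))$ in $B_{2R}$. It suffices to prove that
\[
M:=\sup_{x,y}\big[u(x)-u(y)-\varphi(|x-y|)-\psi(x)-\psi(y)\big]\le0 .
\]

Suppose that $M>0$. We have $|u|-\psi\le S$ everywhere and $|u|-\psi\le-S$ outside $B_{2R}$. So $M$ is attained at some $\xb,\yb\in B_{2R}$, and $d=|\xb-\yb|$ satisfies $0<d<2S/\delta<\ell/2$. Apply Lemma~\ref{L2} with $\varphi+M$ in place of $\varphi$. As $|\nabla\psi|\le4S/R\le\delta/2$ in $B_{2R}$, we have $|H(p)-H(q)|\le\mu_\delta(8S/R)$. On the other hand,
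\[
2\varphi(d)-\varphi(2d)=\delta+\int_0^d\big(\varphi'(t)-\varphi'(t+d)\big)dt\ge\delta+\frac{\delta\, d^2(1+2d)^{2s-2}}{\Gamma(\ell)}\ge\frac{c\,\delta\, d^{2s}}{\Gamma(\ell)} .
\]
The last step uses the first summand if $d\le1$ and the second if $d\ge1$. Hence
\[
\delta/\Gamma(\ell)\le C\big[\mu_\delta(8S/R)+Sb(R)+T(R)\big],
\]
which contradicts \eqref{small} when $c_0$ is small.
\end{proof}

The last lemma turns the integrability of $u$ into a pointwise bound.

\begin{lem}\label{L4}
Under the hypotheses of Theorem~\ref{T1}(i), $S(R):=\sup_{B_R}|u|=o(R^{2s})$ as $R\to\infty$.
\end{lem}

\begin{proof}
The quantity $\epsilon(R)=\int|u(y)|(R+|y|)^{-n-2s}dy$ decreases to $0$ as $R\to\infty$. Let $1\le R\le r<r'\le2R$ and $t=r'-r$. Take a smooth $\chi:\Rn\to[0,1]$ with $\chi=0$ in $B_r$, $\chi=1$ outside $B_{r+t/2}$ and $|\nabla\chi|\le4/t$. Put
\[
\psi=S(r')\chi+|u|1_{\{|x|\ge r'\}},\qquad M=\sup(u-\psi)\ge\sup_{B_r}u,\qquad h=\sup_{|p|\le4S(r')/t}|H(p)| .
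\]
If $M>0$, it is attained at some $\xb\in B_{r+t/2}$. Let $D(z)=M+(\psi-u)(\xb+z)\ge0$. Testing with $M+\psi$ in shrinking balls around $\xb$ gives
\[
\lambda\int\frac{D(z)}{|z|^{n+2s}}dz\le\cM\psi(\xb)+h\le CS(r')t^{-2s}+C(R/t)^{n+2s}\epsilon(R)+h .
\]
For $0<\varrho\le R$, the left side is at least
\[
c\varrho^{-2s}\fint_{B_\varrho}D\ge c\varrho^{-2s}\big(M-C\varrho^{-n}R^{n+2s}\epsilon(R)\big).
\]
Choose $\varrho^{2s}=\eta\,tR^{2s-1}$ with $\eta\in(0,1)$. Since $2s<1$, we have $\varrho^{2s}\le\eta\min\{t^{2s},t\}$. The function $-u$ solves an equation of the same type, so the same bound applies to it. With $N=N(n,s)$ we obtain
\[
S(r)\le C\eta S(r')+C\varrho^{2s}h+C_\eta(R/t)^NR^{2s}\epsilon(R).
\]

If $|H(p)|\le C(1+|p|)$, then $\varrho^{2s}h\le C\eta(R^{2s}+S(r'))$. We iterate along the radii $(2-2^{-j})R$, with $\eta$ so small that the coefficient of $S(r')$ is at most $2^{-N-1}$.

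If $|u(x)|\le C(1+|x|)$, we take $r=R$ and $r'=2R$. Then $h\le C$, so $\varrho^{2s}h\le C\eta R^{2s}$. We iterate along the radii $2^jR$, with the coefficient of $S(r')$ at most $\frac14$.

In both cases $S(R)\le(C\eta+C_\eta\epsilon(R))R^{2s}$ for all small $\eta$, and the lemma follows.
\end{proof}

\section{Proofs of the Liouville theorems}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}]
In cases (i), (iii) and (iv) we fix $\delta>0$ and check the hypotheses of Lemma~\ref{L3} for all large $R$. Letting $R\to\infty$ and then $\delta\to0$ shows that $u$ is constant. Note that $T(R)\to0$, $b(R)\to0$ and $\mu_\delta(0+)=0$.

\smallskip\noindent{\bf Case (iv).} Take $S=1+\|u\|_\infty$. The left side of \eqref{small} tends to $0$.

\smallskip\noindent{\bf Case (i).} Here $\Gamma$ is bounded and $b(R)\le CR^{-2s}$. By Lemma~\ref{L4} we may take $S=o(R^{2s})$, and again the left side of \eqref{small} tends to $0$.

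\smallskip\noindent{\bf Case (iii).} Given $\varepsilon>0$, we may take $S=\varepsilon R^{\gamma(\alpha)}$ for large $R$. Then $Sb(R)+T(R)\le CS/R$. Since $\Gamma(t)\le Ct^{2s-1}$, the left side of \eqref{small} is at most
\[
C_\delta S^{2s-1}(S/R)^\alpha=C_\delta\,\varepsilon^{2s-1+\alpha}
\]
for large $R$. This is below $c_0\delta$ if $\varepsilon$ is small.

\smallskip\noindent{\bf Case (ii).} The hypothesis implies $\omega(r)=o(r)$. By dominated convergence there are $\epsilon_j\in(0,2^{-j})$ with $\int_1^\infty\min\{\omega(r),\epsilon_jr\}r^{-2}dr\le2^{-j}$. The function
\[
\tilde\omega(r)=\sum_{j\ge1}\min\{\omega(r),\epsilon_jr\}
\]
is concave, nondecreasing and $1$-Lipschitz. It satisfies $\tilde\omega/\omega\to\infty$ and $\int_1^\infty\tilde\omega(r)r^{-2}dr\le1$. Let $\psi$ be a mollification of $\tilde\omega(|x|)$. Then $|\nabla\psi|\le1$, the Hessian of $\psi$ is bounded, and $|\psi(x+z)-\psi(x)|\le\tilde\omega(|z|)$. Hence $\cM\psi\le C$ in $\Rn$. Moreover $\psi\to\infty$ and $u=o(\psi)$ at infinity.

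Suppose that $u$ is not constant. Pick $\delta_0>0$ such that $u(x)-u(y)>2\delta_0|x-y|$ for some $x,y$, and let $0<\varepsilon<\delta_0/8$. Add a positive constant to $\psi$ so that $|u|\le\varepsilon\psi$; this does not affect the properties above. Define
\[
\theta(\delta)=\sup_{x,y}\frac{u(x)-u(y)-\delta|x-y|}{\psi(x)+\psi(y)}\in(0,\varepsilon],\qquad\delta_0\le\delta\le2\delta_0 .
\]
The function $\theta$ is convex and nonincreasing. The supremum is attained at some $(\xb,\yb)$ with $d=|\xb-\yb|>0$. Put $A=\psi(\xb)+\psi(\yb)$. Wherever $\theta$ is differentiable, $-\theta'(\delta)=d/A$.

From $\delta d\le\varepsilon A$ we get $d\le A/8$, and so $\psi\ge A/4$ in $B_d(\xb)$. Lemma~\ref{L2}, with $\varphi(t)=\delta t$ and $\theta\psi$ in place of $\psi$, gives $\theta A/d\le C(\theta+\mu_{\delta_0}(2\theta))$. That is,
\[
1\le-C\Big(1+\frac{\mu_{\delta_0}(2\theta)}{\theta}\Big)\theta'\quad\text{a.e. in }(\delta_0,2\delta_0),
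\]
with $C$ independent of $\varepsilon$. Integration yields $\delta_0\le C\int_0^\varepsilon(1+\mu_{\delta_0}(2t)/t)\,dt$. By the Dini condition the right side tends to $0$ with $\varepsilon$, a contradiction.
\end{proof}

The integral test requires adding up the contributions of all scales. We do this by differentiating a weighted Lipschitz constant with respect to the scale.

\begin{proof}[Proof of Theorem~\ref{T2}]
Concavity and \eqref{test} imply $\omega(r)=o(r)$. Fix a smooth nondecreasing $W$ with $W=1$ on $[0,1]$ and $W(t)=t/2$ for $t\ge4$. For $R\ge1$ put $w(x)=W(|x|/R)$ and
\[
N(R)=\sup_{x,y}\frac{u(x)-u(y)}{(1+|x-y|)\,w(x)} .
\]
Suppose that $u$ is not constant. Then $N$ is nondecreasing and $N\ge\delta:=N(1)>0$. The quotient tends to $0$ as $|x|+|y|\to\infty$, so the supremum is attained at some $(\xb,\yb)$ with $d=|\xb-\yb|>0$.

For $R'$ near $R$ we have $N(R')\ge N(R)W(|\xb|/R)/W(|\xb|/R')$, with equality at $R'=R$. So, at each point of differentiability of $N$,
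\begin{equation}\label{env}
\frac{N'(R)}{N(R)}=\frac{|\xb|}{R}\,\frac{|\nabla w(\xb)|}{w(\xb)}\ge\frac{|\nabla w(\xb)|}{w(\xb)},
\end{equation}
because $\nabla w=0$ in $B_R$. We apply Lemma~\ref{L1} with $\Psi(x,y)=N(R)(1+|x-y|)w(x)$. Below, constants do not depend on $R$, and $o(\cdot)$ refers to $R\to\infty$.

\smallskip\noindent\textsl{Step 1: The error terms.}
Let $k=N(R)w(\xb)\ge\delta$ and $\varrho=Rw(\xb)\approx R+|\xb|$. From $k(1+d)\le2\omega(|\xb|+d)$ we get
\[
1+d=o(\varrho),\qquad k(1+d)\le C\omega(\varrho).
\]
We have $|q|=k$ and
\[
|p-q|=k(1+d)\frac{|\nabla w(\xb)|}{w(\xb)}\le \frac{Ck(1+d)}{\varrho}=o(k).
\]
Thus $|p|,|q|\ge\delta/2$ for large $R$. If $u$ is uniformly continuous, then $k$, and hence $p$ and $q$, are also bounded. Under either hypothesis $|H(p)-H(q)|\le C|p-q|$.

Next, $|w(x+z)-w(x)-\nabla w(x)\cdot z|\le C\min\{|z|^2/R^2,|z|/R\}$. As $2s>1$, this gives $\cM w\le C(|\nabla w|+R^{-2s})$. Altogether,
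\begin{equation}\label{err}
\cM g(0)+|H(p)-H(q)|\le Ck(1+d)\Big(\frac{|\nabla w(\xb)|}{w(\xb)}+R^{-2s}\Big).
\end{equation}

\smallskip\noindent\textsl{Step 2: The deficit.}
Let $r=A\omega(\varrho)/k$, with a large constant $A$. Then $d\le r=o(\varrho)$. The symmetric difference of $B_r(\xb)$ and $B_r(\yb)$ has measure at most $Cr^{n-1}d$. Hence
\[
\Big|\fint_{B_r}\big(u(\xb+z)-u(\yb+z)\big)dz\Big|\le\frac{Cd\,\omega(\varrho)}{r}=\frac{Ckd}{A}\le\frac{kd}4
\]
once $A$ is fixed large enough. In $B_r$ we have $g\ge k(1+d)(1-Cr/\varrho)\ge k(1+d)/2$ for large $R$. Therefore
\begin{equation}\label{def}
\int\frac{D(z)}{|z|^{n+2s}}dz\ge cr^{-2s}\fint_{B_r}D\ge c\,k(1+d)\,r^{-2s}.
\end{equation}

\smallskip\noindent\textsl{Step 3: Conclusion.}
By concavity $\omega(\varrho)\le w(\xb)\omega(R)$, so $r\le A\omega(R)/N(R)$. Lemma~\ref{L1} and \eqref{env}--\eqref{def} now give
\[
\omega(R)^{-2s}\le C\big(N'(R)N(R)^{-1-2s}+R^{-2s}\big)\quad\text{for a.e. large }R .
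\]
Since $N$ is nondecreasing and $N\ge\delta$, the right side is integrable at infinity. This contradicts \eqref{test}.
\end{proof}

\section{Optimality of the growth conditions}\label{S4}

We work in $\R^2$ and write $L=-(-\Delta)^s$ and $Q=(0,\infty)^2$. Every solution below is classical, or is obtained from classical solutions by passing to the limit. Since $L$ commutes with the addition of dummy variables, the same functions give examples in $\Rn$, with Hamiltonian $H(p_1,p_2)$. A function is \emph{doubly odd} if it is odd in each of its two variables.

The sublinear examples are doubly odd. We start from a subsolution $U$ of $(-\Delta)^sU=G(\nabla U)$ which, in $Q$, resembles $\min\{x_1,x_2,\omega(|x|)\}$. If $G$ vanishes at $q\in Q$, then planes of slope $q$ are upper barriers in $Q$. We therefore allow $G$ to be lowered near a sequence of slopes $q_j\to0$. It is lowered near $q_j$ only when the solution is already large at the points where $\nabla U$ is close to $q_j$. This limits the growth of the solution and preserves the comparison with $U$.

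\subsection{Selecting the Hamiltonian}

\begin{lem}\label{MP}
Let $O$ be $\R^2$, a half-plane $\{x_i>0\}$, or $Q$. Let $v\in C^2(\R^2)\cap L^1_s$ be odd with respect to each side of $O$.
\begin{itemize}
\item[(a)] If $v$ is bounded and $\sup_Ov>0$, there are points $x^k\in O$ along which $v\to\sup_Ov$, $\nabla v\to0$, $\limsup\Delta v\le0$ and $\limsup Lv\le0$.
\item[(b)] If $O=Q$, $q\in Q$, and $v-q\cdot x$ attains a positive maximum over $Q$ at $\xb$, then $Lv(\xb)\le0$.
\end{itemize}
\end{lem}

\begin{proof}
We use the formula $Lv=c_s\int_0^\infty(e^{t\Delta}v-v)t^{-1-s}dt$. By reflection, $e^{t\Delta}v=T_tv$ in $O$, where $T_t$ is the Dirichlet heat semigroup of $O$, which preserves order.

For (a), let $\psi=\langle x\rangle^s$; the functions $\nabla\psi$, $\Delta\psi$ and $L\psi$ are bounded. For small $\tau>0$, $v-\tau\psi$ attains a positive maximum $M$ over $\overline O$, at an interior point. In $O$ we have $T_tv\le T_t(M+\tau\psi)\le e^{t\Delta}(M+\tau\psi)$. Hence $Lv\le\tau L\psi$ at the maximum point. Let $\tau\to0$.

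For (b), we have $v\le l:=M+q\cdot x$ in $Q$, with $M>0$ and equality at $\xb$. The Dirichlet heat semigroup of the half-line fixes the identity function and decreases positive constants. Therefore $T_tv\le T_tl\le l$, and $Lv(\xb)\le0$.
\end{proof}

For $j\ge1$ let $q_j=4^{-j}(1,1)$, and let $\cD_j$ be the disc with centre $q_j$ and radius $4^{-j}/2$. These discs are disjoint. Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1=\chi(0)$. For a continuous doubly odd $G$ and $\theta\in[0,1]^{\mathbb N}$, put
\[
G_\theta=Z_\theta G,\qquad Z_\theta(p)=1-\sum_{j\ge1}\theta_j\,\chi\big(4^j|p_1|-1,\,4^j|p_2|-1\big).
\]
Then $G_\theta$ is doubly odd, and
\begin{equation}\label{Z}
0\le Z_\theta\le1,\qquad|\nabla^kZ_\theta(p)|\le C_k|p|^{-k}\quad(p\ne0).
\end{equation}
Since $G(0)=0$, the function $G_\theta$ is continuous, and coordinatewise convergence of $\theta$ implies uniform convergence of $G_\theta$.

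\begin{prop}\label{P}
Let $s\ge\frac12$ and $\gamma\in(0,1)$. Let $U\in C^\infty(\R^2)$ be doubly odd, nondecreasing in each variable in $Q$, and $O(|x|^\gamma)$ at infinity. Assume that $LU$ and all derivatives of $U$ of positive order are bounded. Let $G$ be continuous and doubly odd. Set $\Omega=\{x\in Q:U(x)>4\}$, and suppose that:
\begin{itemize}
\item[(A)] $-LU\le G(\nabla U)$ in $\Omega$;
\item[(B)] there are positive numbers $r_j\to\infty$ and $h_j\ge4+2\cdot4^{-j}r_j$ such that
\[
x\in\Omega,\ \ \nabla U(x)\in\cD_j\quad\Longrightarrow\quad\min\{x_1,x_2\}\ge r_j,\ \ U(x)\le h_j,
\]
and $h(r):=\inf\{h_j:r_j\ge r\}$ is $O(r^\gamma)$ at infinity.
\end{itemize}
Then, for some $\theta\in[0,1]^{\mathbb N}$, the equation $(-\Delta)^su=G_\theta(\nabla u)$ has a doubly odd, globally Lipschitz viscosity solution in $\R^2$. It is nondecreasing in each variable in $Q$, and
\[
U(x)-4\le u(x)\le2h(|x|)\quad\text{in }Q.
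\]
Moreover, if $q\in Q$, $G(q)=0$ and $U\le q\cdot x$ in $Q$, then $u\le q\cdot x$ in $Q$.
\end{prop}

\begin{proof}
Let $N=\|\nabla U\|_\infty$. The solution will be $N$-Lipschitz, so we may multiply $G$ by a radial cutoff equal to $1$ in $B_{N+1}$ and assume that $G$ has compact support. The family $\{G_\theta\}$ is then uniformly equicontinuous. For $\varepsilon\in(0,1)$, let $G^\varepsilon_\theta$ be the convolution of $G_\theta$ with a radial mollifier, chosen so that $|G^\varepsilon_\theta-G_\theta|\le\varepsilon^2$ for all $\theta$.

\smallskip\noindent\textsl{Step 1: An approximate problem.} We solve
\begin{equation}\label{app}
\varepsilon(u-U)-\varepsilon^2\Delta u-Lu=G^\varepsilon_{\theta(u)}(\nabla u)\ \text{ in }\R^2,\qquad
\theta_j(u):=\min\Big\{1,\Big(\frac{u(r_j,r_j)}{h_j}-1\Big)_+\Big\}.
\end{equation}
For $w=u-U$ this is the fixed point problem
\[
w=\mathcal R\big[G^\varepsilon_{\theta(U+w)}(\nabla U+\nabla w)+\varepsilon^2\Delta U+LU\big],\qquad
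\mathcal R=\int_0^\infty e^{-\varepsilon t}e^{t\varepsilon^2\Delta}e^{tL}\,dt .
\]
The operator $\mathcal R$ is convolution with a radial integrable kernel. By the heat kernel estimates, it gains any number of derivatives less than two in the scale of bounded H\"older spaces. The bracket is bounded independently of $w$. So, for $M$ large, the right side maps
\[
X=\{w\text{ doubly odd}:\ \|w\|_{C^{1,1/2}(\R^2)}\le M\}
\]
into itself. The set $X$ is convex and compact in $C^1_{\rm loc}$, and the map is continuous on it by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point. Since $G^\varepsilon_\theta\in C_c^\infty$, bootstrapping shows that $w$ and all its derivatives are bounded. We write $\theta=\theta(u)$.

\smallskip\noindent\textsl{Step 2: Gradient bounds.}
For a unit vector $e$, the bounded function $v=\partial_eu$ solves
\[
\varepsilon(v-\partial_eU)=\varepsilon^2\Delta v+Lv+\nabla G^\varepsilon_\theta(\nabla u)\cdot\nabla v .
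\]
Lemma~\ref{MP}(a) with $O=\R^2$ gives $|\nabla u|\le N$. For $e=-e_1$, the function $v$ is odd in $x_2$ and $\partial_eU\le0$ in $\{x_2>0\}$. The same lemma on this half-plane gives $\partial_1u\ge0$ there. Likewise $\partial_2u\ge0$ in $\{x_1>0\}$. In particular $u\ge0$ in $Q$.

\smallskip\noindent\textsl{Step 3: The upper bound.}
We claim that
\begin{equation}\label{plane}
q\in Q,\ \ G_\theta(q)=0\quad\Longrightarrow\quad\sup_Q(u-q\cdot x)\le\sup_Q(U-q\cdot x)+\varepsilon .
\end{equation}
The right side is positive, so we may assume that the left side is too. It is then attained in $Q$, because $u$ is sublinear and vanishes on $\partial Q$. At the maximum point $\nabla u=q$, $\Delta u\le0$, and $Lu\le0$ by Lemma~\ref{MP}(b). Thus \eqref{app} gives $u-U\le\varepsilon$ there, which proves \eqref{plane}.

Next, $\sup_Q(U-q_j\cdot x)\le h_j$. Indeed, at a positive maximum $\nabla U=q_j$, so $U\le h_j$ by (B), whether or not the point lies in $\Omega$. If $u(r_j,r_j)\ge2h_j$, then $\theta_j=1$ and $G_\theta(q_j)=0$. In that case \eqref{plane} gives
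\[
u(r_j,r_j)\le2\cdot4^{-j}r_j+h_j+\varepsilon<2h_j,
\]
which is absurd. Hence $u(r_j,r_j)<2h_j$ for all $j$. By monotonicity and symmetry, $|u(x)|\le2h(|x|)$.

\smallskip\noindent\textsl{Step 4: The lower bound.}
Suppose that $\sup_Q(U-u)>4$, and take the points $x^k$ given by Lemma~\ref{MP}(a) for $U-u$. Since $u\ge0$ in $Q$, they lie in $\Omega$ for large $k$. If $\nabla U(x^k)\in\cD_j$ and $\theta_j>0$, then (B) and Step 2 give
\[
u(x^k)\ge u(r_j,r_j)>h_j\ge U(x^k),
\]
which is false for large $k$. Hence $G_\theta(\nabla U)=G(\nabla U)$ at $x^k$. By \eqref{app} and (A), at these points
\[
\varepsilon(U-u)\le-\varepsilon^2\Delta U-LU-G(\nabla U)+\varepsilon^2+o(1)\le\varepsilon^2(\|\Delta U\|_\infty+1)+o(1).
\]
This is impossible for small $\varepsilon$. Thus $u\ge U-4$ in $Q$.

\smallskip\noindent\textsl{Step 5: Conclusion.}
Along a sequence $\varepsilon\to0$, the parameters $\theta$ converge coordinatewise and the solutions converge locally uniformly. They also converge in $L^1_s$, by Step 3 and $\gamma<1\le2s$. The usual stability argument for viscosity solutions, as in \cite[Section~4]{CS}, shows that the limit solves $(-\Delta)^su=G_\theta(\nabla u)$. The bounds pass to the limit, and the last assertion follows from \eqref{plane}.
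\end{proof}

\subsection{The subsolutions}
Fix $\gamma_1\in(0,1)$. We call a smooth $\ell:[1,\infty)\to[1,\infty)$ \emph{admissible} if
\[
\ell(1)=1,\qquad0\le r\ell'/\ell\le\gamma_1,\qquad|(r\partial_r)^k\log\ell|\le C_k\quad(k\ge1).
\]
Let $\ell_0\le\ell$ be admissible, $\beta\in(0,1)$ and $\eta\in[0,\frac18]$. With $\ell$ and $\ell_0$ evaluated at $\rho$, put
\begin{gather}
\rho=\langle x\rangle,\quad\zeta=\frac{x_1x_2}{\rho},\quad d=(\zeta^2+\ell^2)^{1/2},\quad d_0=(\zeta^2+\ell_0^2)^{1/2},\quad f=\frac{\zeta^2}{d^2}\Big(\frac d\rho\Big)^\beta,\notag\\
U(x)=P(\zeta,\rho):=\frac{\ell\,\zeta}{\sqrt{d\,d_0}}\,(1+\eta f).\label{U}
\end{gather}
Then $1\le d_0\le d\le2\rho$, $0\le f\le2\zeta^2/d^2$ and $|U|\le2\ell$. The function $U$ is doubly odd and symmetric in $(x_1,x_2)$, and $U<4$ in the unit square. It therefore suffices to check (A), for symmetric $G$, and (B) in the region
\[
\Sigma=\{0<x_1\le x_2,\ x_2\ge1\}.
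\]
We have $\partial_1\zeta=x_2(1+x_2^2)\rho^{-3}$ and $\partial_2\zeta=x_1(1+x_1^2)\rho^{-3}$. Both are positive in $Q$, and
\begin{equation}\label{Sig}
\zeta\approx x_1,\qquad\partial_1\zeta\approx1,\qquad\partial_2\zeta\lesssim\zeta/\rho,\qquad\partial_2\rho\approx1\qquad\text{in }\Sigma .
\end{equation}

\begin{lem}\label{LU}
Let $s\ge\frac12$ and $A=\ell\sqrt{d_0/d}$. Then $|\nabla^kU|\lesssim Ad_0^{-k}$ and $|LU|\lesssim Ad_0^{-2s}$ in $\R^2$, and
\[
|LU|\lesssim U\,d_0^{-2s}\quad\text{in }\Sigma.
\]
The constants depend only on $k,s,\beta$ and the admissibility constants.
\end{lem}

\begin{proof}
We have $|\nabla^k\zeta|+|\nabla^k\rho|\lesssim\rho^{1-k}$, $|\nabla^k\ell|\lesssim\ell\rho^{-k}$ and $|\nabla^k\ell_0|\lesssim\ell_0\rho^{-k}$. Consequently, for all $k\ge0$,
\[
|\nabla^k\zeta|\lesssim d_0^{1-k},\qquad|\nabla^kF|\lesssim Fd_0^{-k}\quad\text{for }F\in\{\rho,\ell,d,d_0\}.
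\]
The bound on $\nabla^kU$ follows from the Leibniz rule.

Fix $x$ and let $y=x+d_0(x)z$. Since $d_0$ is Lipschitz, $d_0(y)\lesssim\langle z\rangle d_0(x)$, and $d_0(y)\approx d_0(x)$ if $|z|\le c$. Also $\rho(y)\lesssim\langle z\rangle\rho(x)$, so $\ell(\rho(y))\lesssim\langle z\rangle^{\gamma_1}\ell(\rho(x))$. As $A\approx\min\{\ell,\sqrt{\ell d_0}\}$, we get $A(y)\lesssim\langle z\rangle^{(1+\gamma_1)/2}A(x)$.

Thus $V(z)=U(y)/A(x)$ is bounded in $C^3(B_c)$, and $|V|\lesssim\langle z\rangle^{(1+\gamma_1)/2}$ with $(1+\gamma_1)/2<2s$. Splitting $V$ with a smooth cutoff gives $|LV|+|\nabla LV|\lesssim1$ in $B_{c/2}$. This proves $|LU|\lesssim Ad_0^{-2s}$. Since $LU$ vanishes on $\{x_1=0\}$, it also proves $|LU|\lesssim(|x_1|/d_0)Ad_0^{-2s}$. In $\Sigma$ we have $x_1A/d_0\approx U$.
\end{proof}

\begin{lem}\label{grad}
Let $\ell$ be admissible with $r\ell'/\ell\ge\gamma_0>0$. Let $\kappa:[1,\infty)\to(0,1]$ be smooth with $|(r\partial_r)^k\kappa|\le C_k$ for all $k$. In \eqref{U} take
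\[
\ell_0(r)=\ell(r)\exp\Big(-\gamma_0\int_1^r\kappa(t)\frac{dt}t\Big),\qquad\eta=\frac{\gamma_0}8 .
\]
Then $p=\nabla U$ has positive components in $Q$, and in $\Sigma$
\begin{equation}\label{pp}
p_1\gtrsim\frac U\zeta\Big(\frac{\ell^2}{d^2}+\Big(\frac d\rho\Big)^\beta\Big),\qquad
\frac U\rho\Big(\kappa+\frac{\zeta^2}{d_0^2}\Big)\lesssim p_2\lesssim\frac U\rho,\qquad p_2\lesssim p_1 .
\end{equation}
Condition {\rm(B)} holds with $h(r)\lesssim\ell(1+r)$. The constants depend only on $\beta,\gamma_0,\gamma_1$ and the $C_k$.
\end{lem}

\begin{proof}
Put $a=\rho\ell'/\ell$. Then $\rho\ell_0'/\ell_0=a-\gamma_0\kappa\in[0,\gamma_1]$, so $\ell_0$ is admissible. Differentiating \eqref{U},
\begin{align*}
\frac{\zeta P_\zeta}P&=\frac{\ell^2}{2d^2}+\frac{\ell_0^2}{2d_0^2}+\frac{\eta f}{1+\eta f}\Big(2-(2-\beta)\frac{\zeta^2}{d^2}\Big),\\
\frac{\rho P_\rho}P&=\frac a2\Big(\frac{\zeta^2}{d^2}+\frac{\zeta^2}{d_0^2}\Big)+\frac{\gamma_0\kappa}2\frac{\ell_0^2}{d_0^2}-\frac{\eta f}{1+\eta f}\Big(\beta+(2-\beta)a\frac{\ell^2}{d^2}\Big).
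\end{align*}
Both expressions are bounded. The first is at least $c(\ell^2/d^2+f)$, and $(d/\rho)^\beta\le f+2\ell^2/d^2$. In the second, the subtracted term is at most $2\eta f\le\gamma_0\zeta^2/(2d^2)$. Hence
\[
\frac{\rho P_\rho}P\ge\frac{\gamma_0}2\,\frac{\zeta^2+\kappa\ell_0^2}{d_0^2}\ge\frac{\gamma_0}2\max\Big\{\kappa,\frac{\zeta^2}{d_0^2}\Big\}.
\]
Now $\nabla U=P_\zeta\nabla\zeta+P_\rho\nabla\rho$ and \eqref{Sig} give the positivity and the first two statements in \eqref{pp}. These imply $p_1/p_2\gtrsim(\rho/\zeta)^{1-\beta}\ge1$, which gives the third.

Let $x\in\Sigma$ with $p\in\cD_j$. Then $p_1\le3p_2$, so $\zeta\approx\rho$ by the last inequality. It follows that $x_1\approx d_0\approx d\approx\rho$, $U\approx\ell$ and $4^{-j}\approx p_2\approx\ell/\rho$. Define $R_j$ by $R_j/\ell(R_j)=4^j$. Since $r\partial_r\log(r/\ell)\in[1-\gamma_1,1]$, we have $\rho\approx R_j\approx R_{j+1}$ and $R_1\approx1$. So (B) holds with $r_j=cR_j$ and $h_j=C\ell(R_j)$.
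\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{T3}]
We take $U$ from Lemma~\ref{grad}, with $\beta=\frac12$ except in (d), and always with $\int_1^\infty\kappa\,dr/r<\infty$. Then $A/d_0\le\ell/\ell_0$ is bounded. By Lemmas~\ref{LU} and~\ref{grad}, only (A) remains to be checked in Proposition~\ref{P}. The proposition then gives a solution of \eqref{model} with $H=-G_\theta$ and
\begin{equation}\label{size}
|u(x)|\le C\ell(1+|x|),\qquad u(t,t)\ge c\,\ell(t)-4\quad(t\ge1).
\end{equation}
In particular $u$ is not constant. As $u$ is Lipschitz, in (b)--(d) we may cut $H$ off for large $|p|$. The asserted regularity of $H$ follows from \eqref{Z} and the formula for $G$. Below, $B$ is a large constant.

\smallskip\noindent\textsl{A common estimate.}
Suppose that $\kappa(r)\approx r\ell(r)^{-2s}$, and put $\xi=\ell/d_0$. By Lemma~\ref{LU}, \eqref{pp} and $d\le d_0+\ell$,
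\begin{equation}\label{xi}
|LU|\lesssim\frac{U\kappa}{\rho}\,\xi^{2s}\lesssim p_2\,\xi^{2s},\qquad p_1\gtrsim\frac{\ell^3}{d^{5/2}d_0^{1/2}}\ge\frac{\xi^3}{(1+\xi)^{5/2}}\qquad\text{in }\Sigma.
\end{equation}
Hence $\xi\lesssim p_1^{1/3}+p_1^2$, and $\xi^{2s}\le\xi+\xi^2\lesssim p_1^{1/3}+p_1^4$. Since $|p|\approx p_1$ in $\Sigma$, condition (A) holds for
\begin{equation}\label{G}
G(p)=B\,p_1p_2\,|p|^{-2/3}(1+|p|^4).
\end{equation}
Near the origin $|\nabla G_\theta|\lesssim|p|^{1/3}$, so $G_\theta\in C^1(\R^2)$.

\smallskip\noindent{\bf Part (b).}
The function $k_0(\tau)=e^\tau\omega(e^\tau)^{-2s}$ is integrable on $\R$. Let $\epsilon=s-\frac12$, and let $k$ be the multiple of $k_0*e^{-\epsilon\langle\cdot\rangle}$ with $k(0)=1$. Then
\[
k\in L^1\cap L^\infty,\qquad|k'|\le\epsilon k,\qquad|k^{(j)}|\le C_jk .
\]
Also $k\gtrsim k_0$, because $k_0\ge e^{-1}k_0(\tau)$ on $[\tau-1,\tau]$. Take
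\[
\ell(r)=\big(r/k(\log r)\big)^{1/(2s)},\qquad\kappa(r)=k(\log r)/\|k\|_\infty .
\]
These satisfy the hypotheses of Lemma~\ref{grad} with $\gamma_0=\frac{1-\epsilon}{2s}$ and $\gamma_1=\frac{1+\epsilon}{2s}<1$. Moreover $\int_1^\infty\kappa\,dr/r<\infty$, $\kappa\approx r\ell^{-2s}$ and $\ell(1+r)\lesssim\omega(r)$. We conclude with \eqref{G}.

\smallskip\noindent{\bf Part (c).}
We may assume $\gamma<1$. Take $\ell=r^\gamma$ and $\kappa=r^{1-\gamma/\gamma(\alpha)}$, so that $(\ell\kappa/\rho)^\alpha=\ell^{1-2s}$. Using $d_0\gtrsim\ell$ and $U\le2\ell$, we get in $\Sigma$
\[
|LU|\lesssim(U/\ell)\,\ell^{1-2s}\lesssim(U\kappa/\rho)^\alpha\lesssim\min\{p_1,p_2\}^\alpha .
\]
So (A) holds for $G(p)=B\sgn(p_1p_2)\min\{|p_1|,|p_2|\}^\alpha$.

\smallskip\noindent{\bf Part (d).}
Let $\gamma=\frac{m-2s}{m-1}\in(\frac1{2s},1)$. Take $\ell=r^\gamma$, $\kappa=r^{1-2s\gamma}$ and $\beta=1-\frac{2s}{m-1}$. At points of $\Sigma$ with $\zeta\le\ell$ we have $\xi\approx1$, so \eqref{xi} gives $|LU|\lesssim p_2$ and $p_1\gtrsim1$. At points with $\zeta\ge\ell$ we have $d_0\approx d\approx\zeta$ and $U\approx\ell$. There
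\[
|LU|\lesssim\ell\zeta^{-2s},\qquad p_2\gtrsim\ell/\rho,\qquad p_1^{m-1}\gtrsim(\ell/\rho)^{m-1}(\rho/\zeta)^{2s}=\rho\,\zeta^{-2s}.
\]
In both cases $|LU|\lesssim p_1^{m-1}p_2$. So (A) holds for $G(p)=Bp_1p_2|p|^{m-2}$.

\smallskip\noindent{\bf Part (a).}
Let $\gamma_0=\frac1{2s}$ and fix $\gamma_1\in(\gamma_0,1)$. For $\gamma\in(\gamma_0,\gamma_1]$, let $U_\gamma$ correspond to $\ell=r^\gamma$ and $\kappa=r^{1-2s\gamma}$. The constants in Lemmas~\ref{LU} and~\ref{grad} do not involve $\int_1^\infty\kappa\,dr/r$. Hence \eqref{G} and the constants in \eqref{size} can be chosen independent of $\gamma$. We shall let $\gamma\downarrow\gamma_0$. The Lipschitz bounds degenerate in this limit, so we must prove equicontinuity.

In $Q$ we have $|\nabla U_\gamma|\lesssim\rho$ and $\min_i\partial_iU_\gamma\lesssim\rho^{\gamma_1-1}$, uniformly in $\gamma$. So
\[
E(p):=|p|^{1-\gamma_1}\min\{|p_1|,|p_2|\}\le C_1
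\]
on the range of every $\nabla U_\gamma$. Multiply \eqref{G} by a smooth function with values in $[0,1]$, even in each variable, which equals $1$ on $\{E\le C_1\}$ and $0$ on $\{E\ge2C_1\}$. This preserves (A). Let $u_\gamma$ and $\theta^\gamma$ be given by Proposition~\ref{P} for the new $G$.

\textsl{Equicontinuity on the axes.} Let $q\in Q$ with $E(q)\ge2C_1$. Then $G(q)=0$. Also $U_\gamma\le q\cdot x$ in $Q$, since at a positive maximum of the difference we would have $\nabla U_\gamma=q$. Hence $u_\gamma\le q\cdot x$ in $Q$. Given $\epsilon>0$, this applies to $q=(N_\epsilon,\epsilon)$ and $q=(\epsilon,N_\epsilon)$ with $N_\epsilon$ large. Therefore
\[
|u_\gamma(x)|\le N_\epsilon\min\{|x_1|,|x_2|\}+\epsilon|x|,
\]
and the family is equicontinuous at each point of the axes.

\textsl{Equicontinuity in $Q$.} Let $x^0$ range over a compact subset of $Q$, and fix $r\in(0,1)$ with $\overline{B_{3r}(x^0)}\subset Q$. We claim that there are $\tau\in(0,1)$ and $M$, independent of $\gamma$ and $x^0$, such that
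\begin{equation}\label{Hol}
u_\gamma(x)\ge u_\gamma(x^0)-M|x-x^0|^\tau\quad\text{in }B_{3r}(x^0).
\end{equation}
Suppose that this fails, with $Mr^\tau>u_\gamma(x^0)$. Then, for some $a<u_\gamma(x^0)$, the function $\phi=a-M|\cdot-x^0|^\tau$ touches $u_\gamma$ from below in $B_{3r}(x^0)$ at a point $\xb$ with $0<t:=|\xb-x^0|<r$.

Monotonicity of $u_\gamma$ has two consequences. First, $\nabla\phi(\xb)\in\overline Q$, where $G_{\theta^\gamma}\ge0$. Second, $u_\gamma-\phi\ge Mt^\tau$ on the set $\{y\in x^0+Q:\ t<|y-x^0|<2t\}$. In addition, $u_\gamma-\phi\ge u_\gamma-u_\gamma(x^0)$ everywhere, which controls the integral outside $B_{3r}(x^0)$. The supersolution inequality thus gives
\[
0\ge L\phi(\xb)+c_{2,s}\int_{\R^2}\frac{(u_\gamma-\phi)(y)}{|y-\xb|^{2+2s}}\,dy\ge(c-c(\tau))Mt^{\tau-2s}-C .
\]
Here $c,C$ do not depend on $\tau,M,\gamma$, and $c(\tau)$ is defined by $L|x|^\tau=c(\tau)|x|^{\tau-2s}$. By dominated convergence, $c(\tau)\to0$ as $\tau\to0$. Taking $\tau$ small and then $M$ large gives a contradiction. This proves \eqref{Hol}. Exchanging the two points, we get a uniform local H\"older bound in $Q$.

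Along a sequence $\gamma\downarrow\frac1{2s}$, we now have $\theta^\gamma\to\theta$ coordinatewise, and $u_\gamma\to u$ locally uniformly and in $L^1_s$. By stability, $u$ solves \eqref{model} with $H=-G_\theta\in C^1$. It satisfies \eqref{size} with $\ell=r^{1/(2s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
{\bf Part (a).} We may assume $\omega(r)\le1+\sqrt r$. Choose an unbounded admissible $\nu$ with $0<r\nu'/\nu\le\frac14$ and $\nu(r^6)^2\lesssim\omega(r)$. One can take $\nu(r)=e^{g(\log r)}$, where $g$ is a mollified piecewise linear concave function that increases slowly enough. For $1\le\tau\le2$, let $U_\tau=\ell\zeta/d$ be given by \eqref{U} with $\ell=\ell_0=\nu^\tau$ and $\eta=0$. Set $U=\int_1^2U_\tau\,d\tau$.

By Lemma~\ref{LU}, $LU$ and the derivatives of $U$ of positive order are bounded. For $U_\tau$ we have $P_\zeta=\ell^3/d^3$ and $P_\rho=\ell'\zeta^3/d^3$. So $p=\nabla U$ has positive components in $Q$. In $\Sigma$,
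\[
p_1\gtrsim(1+\zeta)^{-3},\qquad p_2\lesssim\rho^{-1/2},\qquad
|LU|\lesssim\int_1^2\frac{\nu^\tau\zeta}{\zeta^2+\nu^{2\tau}}\,d\tau\le\frac{\pi}{2\log\nu(\rho)} .
\]
Thus $LU\to0$ at infinity in $\Omega$. On bounded subsets of $\overline\Omega\subset Q$, both $p_1$ and $p_2$ are bounded below by a positive constant. It follows that the bounded function
\[
t\mapsto\sup\{|LU(x)|:\ x\in\Omega,\ \min\{p_1,p_2\}\le t\}\qquad(\sup\emptyset=0)
\]
tends to $0$ with $t$. Let $F$ be a continuous majorant of it with $F(0)=0$. Then (A) holds for $G(p)=\sgn(p_1p_2)F(\min\{|p_1|,|p_2|\})$.

In $\Omega$ we have $4<U\le\min\{\zeta,\nu(\rho)^2\}$. If $x\in\Omega\cap\Sigma$ and $p\in\cD_j$, the bounds on $p_1,p_2$ give $x_1\ge\zeta\gtrsim4^{j/3}$ and $\rho\lesssim16^j$. So (B) holds with $r_j=c\,4^{j/3}$ and $h_j=C\nu(16^j)^2$, and
\[
h(r)\lesssim\nu\big((1+r)^6\big)^2\lesssim\omega(r).
\]
Proposition~\ref{P} gives the solution. It is not constant because $U$ is unbounded in $Q$.

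\smallskip\noindent{\bf Part (b).}
This example is modelled on the classical saddle function $e^{t-x^2}$, whose gradient is injective. Write points of $\R^2$ as $(x,t)$ and let $b=1-2s\in(0,1)$. Choose a smooth, concave, strictly increasing $g$ with $g(t)=t$ for $t\le0$, $g(+\infty)=+\infty$, and $e^{g}\lesssim\omega$ on $[0,\infty)$. Put $A(t)=\int_{-\infty}^te^{g}$. Then $A'$ increases strictly to $+\infty$. By concavity of $g$, the quotient
\[
A(t)/A'(t)=\int_0^\infty e^{g(t-\tau)-g(t)}d\tau
\]
is nondecreasing and at least $1$. Define
\[
u(x,t)=\big(x^2+A(t)^{-2/b}\big)^{-b/2}.
\]
This function is smooth and $0<u\le\min\{A(t),|x|^{-b}\}$. So $u\in L^1_s$, and it has the required growth. With $\xi=xA^{1/b}$,
\[
u_x=-bA^{1+1/b}\xi\langle\xi\rangle^{-b-2},\qquad u_t=A'\langle\xi\rangle^{-b-2},\qquad|\nabla u|\le u+u^{1+1/b}.
\]

The map $\nabla u$ is injective. Indeed, on a level set of $u_t$ the quantity $|\xi|$ is a strictly increasing function of $t$. Hence so is $|u_x|/u_t=b|\xi|A^{1/b}(A/A')$. Thus $\nabla u$ determines $t$, and then $\xi$. By invariance of domain, $\nabla u$ is a homeomorphism onto an open set $O$. Define $H=(Lu)\circ(\nabla u)^{-1}$ in $O$ and $H=0$ outside $O$. Then $u$ solves \eqref{model} classically.

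To see that $H$ is continuous, it suffices to show that $Lu(z_k)\to0$ whenever $z_k=(x_k,t_k)\to\infty$ and $\nabla u(z_k)$ stays bounded. We argue along subsequences. The case $x_k\to0$, $t_k\to+\infty$ cannot occur, because $u_t\ge cA'(t)$ where $|\xi|\le1$, and $|u_x|\ge c|x|^{-b-1}$ where $|\xi|\ge1$. If $|x_k|\to\infty$ or $t_k\to-\infty$, then $u(z_k+\cdot)\to0$ pointwise. If $x_k\to x_*\ne0$ and $t_k\to+\infty$, then $u(z_k+\cdot)\to|x_*+x|^{-b}$ almost everywhere.

In these cases the translates are uniformly bounded and uniformly Lipschitz near the origin. They are also bounded in $L^q((1+|z|)^{-2-2s}dz)$ for $1<q<1/b$, so they converge in $L^1_s$. Since $2s<1$, it follows that $Lu(z_k)$ converges to $L$ of the limit, evaluated at the origin. This value is $0$, because $|x|^{2s-1}$ is a multiple of the fundamental solution of $(-\Delta)^s$ on the line.
\end{proof}

\end{document}
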